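\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title{\bf An elementary proof of the variational principle for
asymptotically abelian C$^*$-algebras with locality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(A,\alpha)$ be a C$^*$-dynamical system which is asymptotically abelian
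with locality. Neshveyev and St{\o}rmer proved that the pressure $P_\alpha(H)$
equals the supremum of $h_\phi(\alpha)-\phi(H)$ over the invariant states
$\phi$, where $h_\phi(\alpha)$ is the Connes--Narnhofer--Thirring entropy. We
give a simpler proof. Nearly optimal states are obtained by averaging finite
Gibbs states, and their entropy is bounded from below by inserting one explicit
decomposition into its definition. This half of the proof uses no theorem about
dynamical entropy. We also give a short proof of the companion result, that for
local $H$ and finite pressure every equilibrium state is a KMS-state.
\end{abstract}

\section{Introduction}

The variational principle identifies pressure with the supremum of entropy
minus energy over the invariant states. For maps of compact spaces it is treated
in \cite{W}, and for quantum spin systems, with mean entropy, in
\cite[Chapter~6]{BR2}. Moriya \cite{Mo} showed that for spin systems one may use
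instead the dynamical entropy $h_\phi(\alpha)$ of Connes, Narnhofer and Thirring
\cite{CNT}. Neshveyev and St{\o}rmer \cite{NS1} then defined a pressure
$P_\alpha(H)$ extending Voiculescu's topological entropy $ht(\alpha)$ \cite{V},
and proved that
\begin{equation}\label{vp}
P_\alpha(H)=\sup_\phi\,(h_\phi(\alpha)-\phi(H))
\end{equation}
for all systems which are asymptotically abelian with locality. Their theory is
also the subject of \cite[Chapter~9]{NS2}; the comparisons below are made with
\cite{NS1} only. Variational principles under other hypotheses are proved in
\cite{KP} and \cite{O}.

The difficulty in \eqref{vp} is to produce invariant states of large entropy.
In \cite{NS1} a subsystem of a power of $\alpha$ is lifted to an infinite tensor
product. The entropy of product states is computed there, carried to a limit
state by concavity and upper semicontinuity, and brought back by a theorem on
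quotients. The state is then extended from the subsystem to $A$ with little loss
of entropy, by means of the Sauvageot--Thouvenot theorem \cite{ST} that their
entropy agrees with CNT-entropy on nuclear algebras. Finally, concavity and the
formula for the entropy of a power lead back to $\alpha$.

The proof given here needs none of these tools. We work with states on all of
$A$ from the start, so there is nothing to lift or extend. Averaging finite Gibbs
states gives an $\alpha^k$-invariant state $\nu$ with a suitable abelian algebra
$D$ in its centralizer. The average $\phi$ of the $k$ translates of $\nu$ then
has an evident decomposition, which reads off $D$ once in every $k$ steps.
Inserted into the definition of $h_\phi(\alpha)$, it recovers the classical
entropy of $\nu$ per step, up to the entropy of a coin with bias $1/k$. This error
is independent of $D$ and tends to zero. Only elementary properties of Shannon
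entropy enter, and the classical variational principle is not assumed.

In Section~\ref{s2} we recall the definitions and the easy inequality in
\eqref{vp}, following \cite{V,NS1}. The converse is proved in Section~\ref{s3}.
From \cite{NS1} we keep the use of blocks separated by gaps, and
Lemma~\ref{upper} is a streamlined form of their Lemma~3.4. The averaging in
Lemma~\ref{state} is that of Misiurewicz \cite{Mi}, and decomposing a state by
projections in its centralizer goes back to \cite{CS,CNT}. The simplification
comes from combining these two devices in Lemmas~\ref{state} and~\ref{entropy}.

In Section~\ref{s4} we reprove the second theorem of \cite{NS1}, that equilibrium
states are KMS-states. The original argument uses Araki's theorem on entire
analyticity of local operators and the Lanford--Robinson theorem on tangent
functionals. We replace these by one finite dimensional estimate, based on the
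energy-entropy balance inequality. The idea of reaching the KMS-condition from
thermodynamic stability through that inequality is known for spin systems, see
\cite{FV}. Section~\ref{s5} shows that the gaps cannot be omitted.

\section{Pressure}\label{s2}

Let $F$ be a finite dimensional C$^*$-algebra and $\Tr_F$ the trace equal to $1$
on minimal projections. We write $S$ for von Neumann and Shannon entropy, and put
$\eta(t)=-t\log t$. For $K\in F_{sa}$ one has
\begin{equation}\label{gibbs}
\log\Tr_F e^{-K}=\max_f\,(S(f)-f(K)),
\end{equation}
where $f$ runs over the states of $F$. The maximum is attained at the Gibbs state
$f_K$, whose density is proportional to $e^{-K}$. Hence the left side is
decreasing and $1$-Lipschitz in $K$, and
\begin{equation}\label{pb}
\log\Tr_F e^{-K-L}\ge\log\Tr_F e^{-K}-f_K(L),\qquad L\in F_{sa}.
\end{equation}

Let $\alpha$ be an automorphism of a unital nuclear C$^*$-algebra $A$. We
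abbreviate `unital completely positive' to ucp. For $H\in A_{sa}$ put
$H^{(n)}=\sum_{j=0}^{n-1}\alpha^j(H)$. Given a finite set $\omega\subset A$ and
$\delta>0$, call a pair of ucp maps $\rho\colon A\to B$, $\psi\colon B\to A$
{\it $(n,\omega,\delta)$-admissible} if $B$ is finite dimensional and
\[
\|(\psi\circ\rho)(\alpha^j(x))-\alpha^j(x)\|<\delta
\quad\text{for }x\in\omega,\ 0\le j<n.
\]

\begin{definition}[\cite{NS1}]
The {\it pressure} is $P_\alpha(H)=\sup_{\omega,\delta}P_\alpha(H,\omega;\delta)$,
where
\[
P_\alpha(H,\omega;\delta)=\limsup_{n\to\infty}\frac1n
\inf\log\Tr_B e^{-\rho(H^{(n)})}
\]
and the infimum is over the $(n,\omega,\delta)$-admissible pairs. The
{\it topological entropy} is $ht(\alpha)=P_\alpha(0)$.
\end{definition}

By \eqref{gibbs}, $P_\alpha$ is decreasing, $P_\alpha(H+c1)=P_\alpha(H)-c$ for
$c\in\R$, and $P_\alpha(H)\le P_\alpha(H')+\|H-H'\|$. The supremum may be
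restricted to finite subsets $\omega$ of any dense set. Indeed, if each element
of $\omega$ is within $\delta$ of $\omega'$, then
$P_\alpha(H,\omega;3\delta)\le P_\alpha(H,\omega';\delta)$.

Next we recall CNT-entropy \cite{CNT,NS2}. For a state $\phi$ and ucp maps
$\gamma_1,\dots,\gamma_n$ from finite dimensional C$^*$-algebras into $A$, the
number $H_\phi(\gamma_1,\dots,\gamma_n)$ is the supremum of
\begin{equation}\label{cnt}
\sum_\xi\eta(\phi_\xi(1))
+\sum_{t=1}^n\sum_c S(\phi^{(t)}_c\circ\gamma_t,\phi\circ\gamma_t)
\end{equation}
over all finite decompositions $\phi=\sum_\xi\phi_\xi$ into positive functionals,
indexed by $n$-tuples $\xi=(\xi_1,\dots,\xi_n)$. Here
$\phi^{(t)}_c=\sum_{\xi:\,\xi_t=c}\phi_\xi$, and
$S(f,g)=\Tr Q_f(\log Q_f-\log Q_g)$ for functionals with densities $Q_f,Q_g$. For
$\alpha$-invariant $\phi$,
\[
h_\phi(\alpha)=\sup_\gamma\lim_{n\to\infty}\frac1n
H_\phi(\gamma,\alpha\circ\gamma,\dots,\alpha^{n-1}\circ\gamma).
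\]
Subalgebras are identified with their inclusion maps. If $\gamma_t$ is an abelian
subalgebra with minimal projections $g_s$, the inner sum in \eqref{cnt} is minus a
conditional Shannon entropy:
\begin{equation}\label{cond}
\sum_{c,s}\phi^{(t)}_c(g_s)\log\frac{\phi^{(t)}_c(g_s)}{\phi(g_s)}=-S(I\,|\,Y),
\quad\text{where }\Pr(I=c,Y=s)=\phi^{(t)}_c(g_s).
\end{equation}

Two basic properties from \cite[Propositions~III.6 and~IV.3]{CNT} are needed, in
the next proof only. In both, all maps are ucp with finite dimensional domains.
\begin{itemize}
\item[(a)] $H_\phi(\psi\circ\rho_1,\dots,\psi\circ\rho_n)\le H_\phi(\psi)\le
S(\phi\circ\psi)$.
\item[(b)] Given $F$ and $\eps>0$, there is $\eps'>0$, independent of $n$, such
that changing each $\gamma_t\colon F\to A$ by at most $\eps'$ in norm changes
$H_\phi(\gamma_1,\dots,\gamma_n)$ by at most $n\eps$.
\end{itemize}

\begin{proposition}\label{easy}
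If $\phi$ is an $\alpha$-invariant state, then
$h_\phi(\alpha)-\phi(H)\le P_\alpha(H)$.
\end{proposition}

\begin{proof}
Fix $\gamma\colon F\to A$ and $\eps>0$. Let $\omega$ consist of $H$ and the image
of a linear basis of $F$. If $\delta\le\eps$ is small enough, then for every $n$
each $(n,\omega,\delta)$-admissible pair satisfies
$\|\psi\circ\rho\circ\alpha^j\circ\gamma-\alpha^j\circ\gamma\|\le\eps'$ for
$0\le j<n$. Also $(\phi\circ\psi)(\rho(H^{(n)}))\le n\phi(H)+n\eps$. By (b), (a)
and \eqref{gibbs},
\[
H_\phi(\gamma,\dots,\alpha^{n-1}\circ\gamma)\le S(\phi\circ\psi)+n\eps
\le\log\Tr_B e^{-\rho(H^{(n)})}+n\phi(H)+2n\eps.
\]
Take the infimum over the pairs, divide by $n$, and let $n\to\infty$ and then
$\eps\to0$.
\end{proof}

\section{The variational principle}\label{s3}

\begin{definition}[\cite{NS1}]
A unital system $(A,\alpha)$ is {\it asymptotically abelian with locality} if $A$
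has a dense $\alpha$-invariant $*$-subalgebra $\A$ in which any two elements
$a,b$ generate a finite dimensional C$^*$-algebra and satisfy
$[\alpha^j(a),b]=0$ for all but finitely many $j\in\Z$.
\end{definition}

We may assume $1\in\A$. Elements of $\A$ are called {\it local}, and so are the
finite dimensional C$^*$-subalgebras of $\A$ containing $1$. A finite dimensional
C$^*$-algebra has a single generator, so by induction every finite subset of $\A$
lies in a local algebra. In particular $A$ is nuclear. By Arveson's extension
theorem, each local algebra is the range of a conditional expectation on $A$.

\begin{theorem}\label{main}
If $(A,\alpha)$ is asymptotically abelian with locality, then for every
$H\in A_{sa}$
\[
P_\alpha(H)=\sup_\phi\,(h_\phi(\alpha)-\phi(H)),
\]
where $\phi$ runs over the $\alpha$-invariant states. In particular,
$ht(\alpha)=\sup_\phi h_\phi(\alpha)$.
\end{theorem}

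Both sides may be infinite, and $A$ need not be separable.

Fix a local algebra $N$, an element $H\in N_{sa}$, and $p\in\N$ such that
$\alpha^j(N)$ commutes with $N$ for $|j|\ge p$. For $k>p$ and $m\in\N$, let $J_m$
be the set of integers in $[0,mk)$ whose residue modulo $k$ lies in $[0,k-p)$. It
consists of $m$ blocks, each followed by a gap of length $p$. Put
\[
M_m=\bigvee_{j\in J_m}\alpha^j(N),\qquad
K_m=\sum_{j\in J_m}\alpha^j(H),\qquad
Z_m(H)=\Tr_{M_m}e^{-K_m},
\]
\[
q_{N,k}(H)=\limsup_{m\to\infty}\frac1{mk}\log Z_m(H),
\]
and choose conditional expectations $E_m\colon A\to M_m$.

Write $\theta=\alpha^k$. The algebras $\theta^l(M_1)$, $l\in\Z$, commute with each
other. Those with $0\le l<m$ generate $M_m$, and
$K_m=\sum_{l=0}^{m-1}\theta^l(K_1)$. Choose minimal projections $e_1,\dots,e_d$ of
$M_1$ with sum $1$, whose linear span $D$ contains $K_1$. For
$w=(w_0,\dots,w_{m-1})\in\{1,\dots,d\}^m$ put
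\[
e_w=e_{w_0}\theta(e_{w_1})\cdots\theta^{m-1}(e_{w_{m-1}}).
\]
Since $e_wM_me_w=\C e_w$, the nonzero $e_w$ are minimal projections of $M_m$.
They span the abelian algebra $D_m=\bigvee_{l=0}^{m-1}\theta^l(D)$, which contains
$K_m$. In particular $\Tr_{M_m}1\le d^m$, so the sequence defining $q_{N,k}(H)$ is
bounded.

We first bound the pressure by $q_{N,k}$.

\begin{lemma}\label{upper}
For every finite $\omega\subset N$ and $\delta>0$ we have
$P_\alpha(H,\omega;\delta)\le\liminf_{k}q_{N,k}(H)$.
\end{lemma}

\begin{proof}
Let $k>p$ be so large that $2p\|x\|<k\delta$ for $x\in\omega$. Given $n$, choose
$m$ with $n+k\le mk<n+2k$. Let $B$ be the direct sum of $k$ copies of $M_m$, and
put
\[
\rho(a)=\bigl(E_m(\alpha^i(a))\bigr)_{i=0}^{k-1},\qquad
\psi(b_0,\dots,b_{k-1})=\frac1k\sum_{i=0}^{k-1}\alpha^{-i}(b_i).
\]
If $a=\alpha^j(x)$ with $x\in\omega$ and $0\le j<n$, then $\alpha^i(a)\in M_m$ for
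all but at most $p$ values of $i\in[0,k)$. So
$\|\psi(\rho(a))-a\|\le2p\|x\|/k<\delta$, and the pair is admissible.

The operators $\alpha^i(H^{(n)})$ and $K_m$ are obtained from $H^{(mk)}$ by
deleting fewer than $2k$ terms and $mp$ terms, respectively. Hence
$\|E_m(\alpha^i(H^{(n)}))-K_m\|\le(2k+mp)\|H\|$, and
\[
\log\Tr_Be^{-\rho(H^{(n)})}\le\log k+\log Z_m(H)+(2k+mp)\|H\|.
\]
Dividing by $n$ and letting $n\to\infty$ gives
$P_\alpha(H,\omega;\delta)\le q_{N,k}(H)+p\|H\|/k$.
\end{proof}

In the next two lemmas $k$ is fixed. The {\it centralizer} of a state $\nu$ is
the algebra of all $x\in A$ such that $\nu(xa)=\nu(ax)$ for every $a\in A$.

\begin{lemma}\label{state}
There is a $\theta$-invariant state $\nu$ on $A$ with $D$ in its centralizer such
that
\[
\frac1rS(\nu|_{D_r})\ge k\,q_{N,k}(H)+\nu(K_1)\quad\text{for all }r\in\N.
\]
\end{lemma}

\begin{proof}
Let $f_{K_m}$ be the Gibbs state on $M_m$, and define states on $A$ by
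\[
\mu_m=f_{K_m}\circ E_m,\qquad\nu_m=\frac1m\sum_{l=0}^{m-1}\mu_m\circ\theta^l.
\]
The density of $f_{K_m}$ lies in $D_m$ and $E_m$ is an $M_m$-bimodule map, so
$D_m$ is in the centralizer of $\mu_m$. Hence $D$ is in the centralizer of
$\nu_m$. As the nonzero $e_w$ are minimal in $M_m$, we also have
\[
S(\mu_m|_{D_m})=S(f_{K_m})=\log Z_m(H)+m\,\nu_m(K_1).
\]

Fix $r$. For each $i\in[0,r)$, the algebra $D_m$ lies in the abelian algebra
generated by $D_r$ and the $\theta^l(D_r)$ with $0\le l<m$, $l\equiv i\pmod r$.
Apply subadditivity of Shannon entropy, sum over $i$, and use concavity of Shannon
entropy:
\[
r\,S(\mu_m|_{D_m})\le r^2\log d+\sum_{l=0}^{m-1}S(\mu_m\circ\theta^l|_{D_r})
\le r^2\log d+m\,S(\nu_m|_{D_r}).
\]
Thus
\[
\frac1m\log Z_m(H)+\nu_m(K_1)\le\frac rm\log d+\frac1rS(\nu_m|_{D_r}).
\]
Let $\nu$ be a weak$^*$ cluster point of the $\nu_m$ along a subsequence realizing
the upper limit $q_{N,k}(H)$. It is $\theta$-invariant, since
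$\|\nu_m\circ\theta-\nu_m\|\le2/m$. The centralizer property and the last
inequality pass to the limit.
\end{proof}

\begin{lemma}\label{entropy}
Let $\nu$ be a $\theta$-invariant state with $D$ in its centralizer. Then the
$\alpha$-invariant state $\phi=\frac1k\sum_{i=0}^{k-1}\nu\circ\alpha^{-i}$
satisfies
\[
h_\phi(\alpha)\ge\frac1k\inf_r\frac1rS(\nu|_{D_r})-\eps_k,
\quad\text{where }\eps_k=\eta(1/k)+\eta(1-1/k).
\]
\end{lemma}

\begin{proof}
Fix $r$. For $w\in\{1,\dots,d\}^r$ the projection $e_w$ is in the centralizer of
$\nu$, so the functional $\nu(e_w\,\cdot\,)=\nu(e_w\cdot e_w)$ is positive. Hence
\[
\phi=\sum_{i=0}^{k-1}\sum_w\frac1k\,\nu(e_w\,\alpha^{-i}(\,\cdot\,))
\]
is a decomposition into positive functionals. Label the term $(i,w)$ by the tuple
$\xi=(\xi_0,\dots,\xi_{rk-1})$ which has $w_l$ in position $lk+i$ for
$0\le l<r$, and $0$ elsewhere. Distinct terms get distinct labels, and we put
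$\phi_\xi=0$ for the remaining tuples. We evaluate \eqref{cnt} for this
decomposition and the algebras $\alpha^t(D)$, $0\le t<rk$. The first sum equals
$\log k+S(\nu|_{D_r})$.

Let $t=lk+i$ with $0\le i<k$. For $c,s\in\{1,\dots,d\}$ we have
\[
\phi^{(t)}_c=\frac1k\,\nu(\theta^l(e_c)\,\alpha^{-i}(\,\cdot\,)),
\qquad\text{so}\qquad
\phi^{(t)}_c(\alpha^t(e_s))=\frac1k\,\nu(e_ce_s).
\]
For the random variables in \eqref{cond} this says that $\Pr(I\ne0)=1/k$, and
that $I=Y$ whenever $I\ne0$. So $I$ is determined by $Y$ and the indicator of the
event $I\ne0$. This indicator has entropy $\eps_k$, whence $S(I\,|\,Y)\le\eps_k$.
Therefore
\[
H_\phi(D,\alpha(D),\dots,\alpha^{rk-1}(D))\ge S(\nu|_{D_r})-rk\,\eps_k.
\]
Divide by $rk$ and let $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Denote the supremum by $V(H)$. Like the pressure, it satisfies
$V(H)\le V(H')+\|H-H'\|$, so we may assume that $H$ is local. Let $N$ be a local
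algebra containing $H$. Take $\nu$ from Lemma~\ref{state} and $\phi$ from
Lemma~\ref{entropy}. By $\theta$-invariance of $\nu$,
\[
k\,\phi(H)=\nu(H^{(k)})\le\nu(K_1)+p\|H\|,
\]
so the two lemmas give
\[
V(H)\ge h_\phi(\alpha)-\phi(H)\ge q_{N,k}(H)-\eps_k-\frac{p\|H\|}k.
\]
Now $\eps_k\to0$, and the pressure can be computed from finite sets
$\omega\subset\A$, each of which lies in some such $N$. By Lemma~\ref{upper} and
Proposition~\ref{easy},
\[
P_\alpha(H)\le\sup_N\limsup_{k\to\infty}q_{N,k}(H)\le V(H)\le P_\alpha(H).
\qedhere
\]
\end{proof}

The last line of the proof also gives the following.

\begin{corollary}\label{formula}
For local $H=H^*$ we have $P_\alpha(H)=\sup_N\limsup_kq_{N,k}(H)$, where $N$ runs
over the local algebras containing $H$ and any prescribed finite subset of $\A$.
\end{corollary}

\section{KMS-states}\label{s4}

In this section $(A,\alpha)$ is asymptotically abelian with locality,
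$ht(\alpha)<\infty$, and $H$ is local and self-adjoint. Then $P_\alpha$ is finite
everywhere. Put
\[
\delta_H(a)=\sum_{j\in\Z}[\alpha^j(H),a],\qquad a\in\A.
\]
The dynamics $\sigma^H$ is the one-parameter automorphism group generated by the
closure of $i\delta_H$. It exists for the same reason as in spin systems, see
\cite[Theorem~3.2.50]{BR1}: on each local algebra $\delta_H$ agrees with an inner
derivation of $A$, and local elements are analytic, since
$\|\delta_H^n(a)\|\le n!\,(4p\|H\|)^n\|a\|$ for $a,H\in N$ and $p$ as in
Section~\ref{s3}. A state $\phi$ is $(\sigma^H,\beta)$-KMS if
$\phi(ab)=\phi(b\sigma^H_{i\beta}(a))$ for all entire analytic $a,b$.

\begin{theorem}\label{kms}
Let $\beta\in\R$, and let $\phi$ be an $\alpha$-invariant state with
$P_\alpha(\beta H)=h_\phi(\alpha)-\beta\phi(H)$. Then $\phi$ is a
$(\sigma^H,\beta)$-KMS state. In particular, every invariant state with
$h_\phi(\alpha)=ht(\alpha)$ is a trace.
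\end{theorem}

By Proposition~\ref{easy}, such a state satisfies
$P_\alpha(\beta H+L)\ge P_\alpha(\beta H)-\phi(L)$ for all $L\in A_{sa}$. Since
$\sigma^{\beta H}_t=\sigma^H_{\beta t}$, the theorem follows from the next one,
which is \cite[Theorem~4.2]{NS1}, applied to $\beta H$.

\begin{theorem}\label{tangent}
Let $\phi$ be a self-adjoint linear functional on $A$ such that
$P_\alpha(H+L)\ge P_\alpha(H)-\phi(L)$ for all $L\in A_{sa}$. Then $\phi$ is a
$(\sigma^H,1)$-KMS state.
\end{theorem}

We use the energy-entropy balance criterion of Roepstorff, Araki and Sewell
\cite[Theorem~5.3.15]{BR2}. For a strongly continuous automorphism group $\sigma$
with generator $i\partial$, a state $\phi$ is $(\sigma,1)$-KMS if and only if
\[
\phi(a^*\partial(a))\ge\phi(a^*a)\log\frac{\phi(a^*a)}{\phi(aa^*)}
\]
for all $a$ in the domain of $\partial$. Here $x\log(x/y)$ is $0$ for $x=0$ and
$+\infty$ for $x>y=0$. Since $x\log(x/y)=\sup_{u\in\R}((1+u)x-e^uy)$, an
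equivalent condition is
\begin{equation}\label{eeb}
\phi\bigl(a^*\partial(a)-(1+u)a^*a+e^uaa^*\bigr)\ge0\quad\text{for all }u\in\R.
\end{equation}
By continuity it suffices to check this for $a$ in a core of $\partial$.

\begin{lemma}\label{perturb}
Let $a\in\A$ and $u\in\R$. Put
\[
X=\re(a^*\delta_H(a))-(1+u)a^*a+e^uaa^*,\qquad C=\|a^*\delta_X(a)\|.
\]
Then $P_\alpha(H+\lambda X)\le P_\alpha(H)+C\lambda^2$ for all $\lambda>0$.
\end{lemma}

\begin{proof}
Let $N$ be a local algebra containing $H$, $a$ and $X$, and use the notation of
Section~\ref{s3}. Let $f$ be the Gibbs state on $M_m$ of
$K'=\sum_{j\in J_m}\alpha^j(H+\lambda X)$. All but at most $2pm$ elements
$j\in J_m$ satisfy $[j-p,j+p]\cap\Z\subset J_m$, and for these
\[
[K',\alpha^j(a)]=\alpha^j(\delta_H(a)+\lambda\delta_X(a)).
\]
Being a Gibbs state, $f$ satisfies \eqref{eeb} with $\partial=[K',\,\cdot\,]$.
Applying this to $\alpha^j(a)$ and taking real parts, we get
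$f(\alpha^j(X))\ge-C\lambda$ for these $j$. Hence by \eqref{pb},
\[
\log Z_m(H+\lambda X)-\log Z_m(H)\le-\lambda\sum_{j\in J_m}f(\alpha^j(X))
\le mkC\lambda^2+2pm\lambda\|X\|.
\]
So $q_{N,k}(H+\lambda X)\le q_{N,k}(H)+C\lambda^2+2p\lambda\|X\|/k$, and
Corollary~\ref{formula} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tangent}]
Taking $L\ge0$, and then $L\in\R1$, shows that $\phi$ is a state. With $X$ as in
Lemma~\ref{perturb} we have $-\lambda\phi(X)\le C\lambda^2$ for all $\lambda>0$,
so $\phi(X)\ge0$. This is the real part of \eqref{eeb} for $\partial=\delta_H$ on
the core $\A$.

It remains to see that $\phi(a^*\delta_H(a))$ is real. For $b=b^*\in\A$ and
$z\in\C$, the inequality just proved, with $a=1+zb$ and $u=0$, reads
\[
\re\bigl(z\,\phi(\delta_H(b))+|z|^2\phi(b\,\delta_H(b))\bigr)\ge0.
\]
As $z$ is arbitrary, $\phi(\delta_H(b))=0$. Thus $\phi\circ\delta_H=0$ on $\A$,
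and $2i\im\phi(a^*\delta_H(a))=\phi(\delta_H(a^*a))=0$ for all $a\in\A$.
\end{proof}

\section{An example}\label{s5}

For spin chains the pressure can be computed on whole intervals. In general the
gaps in Corollary~\ref{formula} are necessary, as this variant of
\cite[Example~5.5]{NS1} shows.

\begin{example}
Let $B=\bigotimes_\Z\Mat_2(\C)$ and $A=\C1+K(\ell^2(\Z))\otimes B$, and let
$\alpha$ be the shift on both tensor factors. Denote the matrix units of
$K(\ell^2(\Z))$ by $v_{ij}$. The system is asymptotically abelian with locality,
with $\A$ spanned by $1$ and the $v_{ij}\otimes b$ for finitely supported $b$. An
invariant state vanishes on the mutually orthogonal translates $v_{jj}\otimes1$,
so it is the character of $A$. This state is pure and has entropy zero, so
$ht(\alpha)=0$ by Theorem~\ref{main}.

Let $N$ be spanned by $1$ and the $v_{ij}\otimes b$ with $i,j\in\{0,1\}$ and $b$
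in the zeroth factor of $B$. Then
$\bigvee_{j=0}^{n-1}\alpha^j(N)\cong\C\oplus\Mat_{(n+1)2^n}(\C)$. The formula
without gaps would therefore give $ht(\alpha)\ge\log2$.
\end{example}

\end{document}
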